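# Allard's and Brakke's regularity theorems from an approximate mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of Allard's and Brakke's ε-regularity theorems, in the form stated by De Philippis, Gasparetto and Schulze. When density ratios are close to one, Huisken's monotonicity formula shows that a linear function almost equals its Gaussian average on the surface. This average is smooth, so Taylor's theorem gives improvement of flatness. The proof uses no Lipschitz approximation, Harnack inequality, viscosity argument, or compactness theorem for varifolds or flows.

## 1. Introduction

### The theorems

Fix $1\le m<d$. We identify an $m$-dimensional subspace $S\subset\mathbb R^d$ with the orthogonal projection onto it, and put $B_r^S=B_r\cap S$.

A Radon measure $M$ is *rectifiable* if $M=\Theta\,\mathcal H^m\llcorner\Gamma$ with $\Gamma$ countably $m$-rectifiable. At $M$-a.e. $y$ it has a tangent plane $T=T_y$, and we write $\xi^\perp=\xi-T\xi$. It has *mean curvature* $H$ if
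$$\int \operatorname{div}_T Z\,dM=-\int H\cdot Z\,dM\qquad\text{for all vector fields }Z\in C^1_c. \tag{1}$$

A *Brakke flow with transport term* $v$ is a family $(M_t)$ of Radon measures with the following properties. For a.e. $t$, $M_t$ is rectifiable with integer $\Theta$ and has mean curvature $H$. The fields $H,v$ lie in $L^2_{\rm loc}(dM_t\,dt)$. The field $V=H+v^\perp$ satisfies
$$\int\phi\,dM_{t_2}-\int\phi\,dM_{t_1}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi+(\nabla\phi-\phi H)\cdot V\big)\,dM_t\,dt \tag{2}$$
for all $t_1<t_2$ and all $C^1$ functions $\phi\ge0$ with compact spatial support. A function integrated against $M_t$ is always evaluated at time $t$. The *track* $\Sigma$ is the closure of $\bigcup_t\operatorname{supp}M_t\times\{t\}$.

Write $X=(x,t)$, $Y=(y,s)$, $|X|=(|x|^2+|t|)^{1/2}$ and $Q_r=B_r\times[-r^2,0]$. The backward heat kernel is
$$\rho_X(y,s)=(4\pi\tau)^{-m/2}e^{-|y-x|^2/4\tau},\qquad \tau=t-s>0 .$$
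For a set $\Sigma$ in space or space-time, let
$$\operatorname{osc}\Sigma=\inf_S\ \tfrac12\sup_{X,Y\in\Sigma}|S^\perp(x-y)| .$$
The norm $\|u\|_{C^{1,\alpha}}$ is the sum of $\sup|u|$, $\sup|\nabla u|$ and the least $N$ such that, for all $X,Y$,
$$|u(Y)-u(X)-\nabla u(X)(y-x)|\le N|Y-X|^{1+\alpha},\qquad|\nabla u(Y)-\nabla u(X)|\le N|Y-X|^\alpha .$$

**Theorem A (Allard).** *For $\alpha\in(0,1)$ there are $\delta_0,C>0$ with the following property. Let $M$ be rectifiable in $B_1$, with $\Theta\ge1$ a.e., $0\in\operatorname{supp}M$,*
$$M(B_1)\le(1+\delta_0)\omega_m\quad\text{and}\quad\|H\|_\infty\le\delta_0 .$$
*Then in $B_{1/2}$ the support of $M$ coincides with the graph of a function $u:B_1^S\to S^\perp$, for some $S$, and*
$$\|u\|_{C^{1,\alpha}}\le C(\operatorname{osc}\operatorname{supp}M+\|H\|_\infty).$$

**Theorem B (Brakke).** *For $\alpha\in(0,1)$ and $E>0$ there are $\theta,\delta_0,C>0$ with the following property. Let $(M_t)$ be a Brakke flow with transport term $v$ in $Q_1$. Assume that $0\in\Sigma$, that $M_t(B_r(x))\le Er^m$ for all $t$ and all $B_r(x)\subset B_1$, and that*
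$$\int_{B_{1/2}}\rho_0\,dM_{-\theta^2}\le1+\delta_0\quad\text{and}\quad\|v\|_\infty\le\delta_0 .$$
*Then in $Q_{\theta/8}$ the track coincides with the graph of a function $u:B^S_{\theta/8}\times[-\theta^2/64,0]\to S^\perp$, for some $S$, and*
$$\|u\|_{C^{1,\alpha}}\le C(\operatorname{osc}\Sigma+\|v\|_\infty).$$

These are the two main theorems of [DGS]. The Gaussian hypothesis there integrates over $B_1$ a nonnegative kernel equal to $\rho_0$ on $B_{1/2}$, so it implies ours.

### Earlier proofs

The theorems go back to Allard [All] and Brakke [Bra]. The classical proofs cover most of the surface by a Lipschitz graph and compare it with a harmonic or caloric function. See [Sim, DL] for varifolds, Kasai–Tonegawa [KT] for flows with forcing, and Stuvard–Tonegawa [ST] for regularity up to the final time. White's short proof [Wh] applies to smooth flows and their limits. A second approach uses Savin's viscosity method [Sav, Gas].

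The simplest proof of Theorems A and B that I know of is that of De Philippis, Gasparetto and Schulze [DGS]. They derive a partial Harnack inequality from a weighted monotonicity formula. This gives compactness of vertically rescaled supports, and a viscosity argument shows that the limits are harmonic or caloric.

### What is new

The contribution of this paper is the proof. To see the idea, ignore the forcing and the cutoffs. If $f$ is affine and nonnegative on $\Sigma$, the weighted monotonicity formula gives
$$f(x)\le\int f\rho_X\,dM_s\qquad\text{for }X\in\Sigma .$$
Suppose that $\int\rho_X\,dM_s\le1+\delta$, and let $\ell$ be linear with $|\ell|\le h$ on $\Sigma$. The two choices $f=h\pm\ell$ give
$$|\ell(x)-F(X)|\le\delta h\quad\text{on }\Sigma,\qquad\text{where } F(X)=\int\ell\,\rho_X\,dM_s .$$
However rough $M_s$ is, $F$ is smooth, with derivatives of size $h$ at unit scale. Subtracting its first-order Taylor polynomial from $\ell$ leaves an error $C(\delta+\eta^2)h$ at scale $\eta$. This is improvement of flatness.

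The other parts of the proof also become direct.

| Task | In [DGS] | Here |
|---|---|---|
| Initial flatness and density bounds | Compactness theorems and rigidity of the limit | One differentiation (Step 1) |
| Improvement of flatness | Harnack inequality, Hölder decay, blow-up, maximum principles, viscosity argument, linear PDE estimates | The argument above (Step 2) |
| The graph has no holes | Another blow-up, then the constancy theorem or a maximum principle | The lower density bound (Step 4) |
| Varifolds and flows | Two parallel proofs | One proof |

The intermediate improvement of flatness in [DGS] allows density ratios up to $3/2$. Ours needs ratios near $1$, which Step 1 supplies from the hypotheses of Theorems A and B. All our constants are effective.

Several ingredients are borrowed, and are proved here in full. Lemma 1 is Huisken's formula [Hui, Ilm] with a weight, as in [Eck, KT, DGS]. Step 1 adapts Colding and Minicozzi's computation of the entropy of a self-shrinker [CM, §7]. The iteration is the usual Campanato one, and the sliding tube of Step 4 appears in [DGS].

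Beyond basic properties of rectifiable measures, we quote two standard facts: the classical monotonicity formula, and the perpendicularity of $H$ for integral varifolds. Both are also used in [DGS]. Here they serve only to check hypotheses in Section 4.

## 2. The mean value inequality

Let $0\le\Lambda\le1$. A family $(M_t)$ of Radon measures on an open ball $U$, indexed by a compact interval, is a **$\Lambda$-flow** if:

* for a.e. $t$, $M_t$ is rectifiable with $\Theta\ge1$ and has mean curvature $H$, with $H\in L^2_{\rm loc}(dM_t\,dt)$;
* (2) holds for a field $V$ with $V=V^\perp$ and $|V-H|\le\Lambda$ a.e.;
* $M_t(B_r(x))\le Er^m$ for all $t$ and all $B_r(x)\subset U$.

Theorem A will correspond to $V=0$, and Theorem B to $V=H+v^\perp$. Parabolic magnification by a factor $1/r\ge1$ turns a $\Lambda$-flow into an $r\Lambda$-flow with the same $E$. From now on, $C$ denotes constants depending only on $m,d,E$.

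Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $R\ge1$ put
$$\zeta(z)=\chi(|z|/R)^2,\qquad\Psi_X(y,s)=\zeta(y-x)\rho_X(y,s),\qquad\delta=e^{-R}.$$
We use $\Psi_X$ only when $\overline B_R(x)\subset U$. The mass bound and the layer-cake formula give
$$\int_{B_R(x)}e^{-|y-x|^2/8\tau}\,dM_s(y)\le C\tau^{m/2}\qquad\text{for all }\tau>0. \tag{3}$$

Call $(y,s)$ *good* if the magnifications of $M_s$ about $y$ converge weakly to a plane of multiplicity $\Theta\ge1$. For a.e. $s$, this holds at $M_s$-a.e. $y$. Since (3) controls the Gaussian tails, at a good point every continuous $f$ satisfies
$$\lim_{\tau\downarrow0}\int f\,\Psi_{(y,s+\tau)}\,dM_s=\Theta f(y). \tag{4}$$

**Lemma 1.** *Let $s<s'$ be times of a $\Lambda$-flow, and let $X=(x,t)$ with $s'\le t<s+2$. Let $f:\mathbb R^d\to\mathbb R$ be affine, with $0<f<4$ on $\Sigma\cap(\overline B_R(x)\times[s,s'])$. Put*
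$$\kappa=\delta+\Lambda(1+|\nabla f|),\qquad g=\nabla\Psi_X/\Psi_X .$$

*(a) If $s'<t$, then*
$$\int f\Psi_X\,dM_{s'}+\frac12\int_s^{s'}\!\!\int f\Psi_X|V-g^\perp|^2\,dM_\sigma\,d\sigma\le\int f\Psi_X\,dM_s+C\kappa .$$

*(b) If $s'=t$ and $X\in\Sigma$, then*
$$f(x)\le\int f\Psi_X\,dM_s+C\kappa .$$

*Proof.* (a) Write $\Psi=\Psi_X$, $\rho=\rho_X$, $w=V-H$ and $\tau=t-\sigma$. We may use $\phi=f\Psi$ in (2): changing $f$ away from the compact set in the statement makes it nonnegative and alters no integral.

Add to (2) the identity (1) for $Z=f\nabla\Psi-\Psi\nabla f$. Since $f$ is affine, $\operatorname{div}_TZ=f\operatorname{div}_T\nabla\Psi$. The resulting integrand vanishes where $\Psi=0$, and elsewhere equals
$$f(\partial_\sigma\Psi+\operatorname{div}_T\nabla\Psi)+\Psi\nabla f\cdot w+f\Psi\big(g\cdot(V+H)-H\cdot V\big).$$
Because $V$ is normal,
$$\begin{aligned}g\cdot(V+H)-H\cdot V&=|g^\perp|^2-|V-g^\perp|^2+w\cdot(V-g^\perp)-w\cdot Tg\\&\le|g^\perp|^2-\tfrac12|V-g^\perp|^2+\Lambda^2+\Lambda|g| .\end{aligned}$$
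So, with $q=\partial_\sigma\Psi+\operatorname{div}_T\nabla\Psi+\Psi|g^\perp|^2$, the integrand is at most
$$-\tfrac12f\Psi|V-g^\perp|^2+4|q|+4\Lambda(1+|\nabla f|)(\Psi+|\nabla\Psi|).$$

Direct differentiation gives Huisken's identity $\partial_\sigma\rho+\operatorname{div}_T\nabla\rho+|(\nabla\rho)^\perp|^2/\rho=0$. Hence
$$q=\rho\operatorname{div}_T\nabla\zeta+2\nabla\zeta\cdot\nabla\rho+\rho|(\nabla\zeta)^\perp|^2/\zeta .$$
This is supported in $R/2\le|y-x|\le R$, where
$$|q|\le C\tau^{-1-m/2}e^{-R^2/16\tau}\le CR^{-m}\delta .$$
Thus $\int|q|\,dM_\sigma\le C\delta$. By (3), $\int(\Psi+|\nabla\Psi|)\,dM_\sigma\le C\tau^{-1/2}$. Integrating in $\sigma$ proves (a).

(b) First, $X$ is a limit of good points $X_j=(x_j,t_j)$. Otherwise $dM_\sigma\,d\sigma$ would vanish on a neighbourhood of $X$ lying after time $s$. Testing (2) with $t_1=s$ and $\phi$ supported there would show that every $M_\sigma$ vanishes there, contradicting $X\in\Sigma$.

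Since $\Sigma$ is closed, $0<f<4$ on $\Sigma\cap(\overline B_R(x_j)\times[s,t_j])$ for large $j$. Apply (a) between times $s$ and $t_j$ with centre $(x_j,t_j+\tau)$, and let $\tau\downarrow0$. By (4),
$$f(x_j)\le\int f\Psi_{X_j}\,dM_s+C\kappa .$$
Now let $j\to\infty$. ∎

## 3. The regularity theorem

Constants $C_*$ may depend on $\alpha$ and $R$ as well as on $m,d,E$.

**Theorem C.** *Given $\alpha\in(0,1)$ and $E$, the following holds for all large $R$, with $\delta=e^{-R}$. Let $(M_t)$ be a $\Lambda$-flow in $B_{10R}\times[-1,0]$ with $\Lambda\le\delta$ and $0\in\Sigma$. Suppose that $\mu=M_{-1}$ is rectifiable, has mean curvature $H$, and satisfies*
$$\int\Psi_0\,d\mu\le1+\delta,\qquad\int\big|H+\tfrac12y^\perp\big|\,d\mu\le\delta. \tag{5}$$
*Then in $B_{6R}\times[-\frac14,0]$ the track coincides with the graph of a function $u:B_{6R}^S\times[-\frac14,0]\to S^\perp$, for some $S$, and*
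$$\|u\|_{C^{1,\alpha}}\le C_*(\operatorname{osc}\Sigma+\Lambda).$$

*Proof.* Put
$$W=B_{9R}\times[-\tfrac12,0],\qquad\Sigma'=\Sigma\cap\big(B_{7R}\times[-\tfrac14,0]\big).$$
Choose $S$ to minimise $\varepsilon=\sup_{\Sigma\cap W}|S^\perp x|$. Since $0\in\Sigma$, we have $\varepsilon\le2\operatorname{osc}\Sigma$.

### Step 1. Density and flatness

We show that
$$\int\Psi_X\,dM_s\le1+CR\delta\quad(X\in W,\ -1\le s<t),\qquad\text{and}\qquad\varepsilon^2\le CR^3\delta. \tag{6}$$

Fix $X\in W$. For $\lambda\in[0,1]$ put
$$X_\lambda=(\lambda x,\lambda^2t),\qquad\rho=\rho_{X_\lambda}(\cdot,-1),\qquad Z(y)=\frac{x+\lambda ty}{1+\lambda^2t}.$$
Direct differentiation gives
$$\partial_\lambda\rho=-\rho\operatorname{div}_TZ-\nabla\rho\cdot Z,\qquad\nabla\rho=-\tfrac12\rho\,(y-\lambda Z).$$
Therefore
$$\partial_\lambda\Psi_{X_\lambda}=-\operatorname{div}_T(\Psi_{X_\lambda}Z)+\tfrac12\Psi_{X_\lambda}(y-\lambda Z)^\perp\cdot Z+\rho\,\nabla\zeta(y-\lambda x)\cdot(TZ-x).$$
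We have $|Z|\le CR$. So the last term is at most $Ce^{-R^2/16}$ in size, and its integral is at most $C\delta$. By (1),
$$\frac d{d\lambda}\int\Psi_{X_\lambda}\,d\mu\le\int\Psi_{X_\lambda}Z\cdot\big(H+\tfrac12y^\perp\big)\,d\mu-\frac\lambda2\int\Psi_{X_\lambda}|Z^\perp|^2\,d\mu+C\delta .$$
Integrating in $\lambda$, and using (5) and $\Psi_{X_\lambda}\le1$, we get
$$\int\Psi_X\,d\mu+\int_0^1\frac\lambda2\int\Psi_{X_\lambda}|Z^\perp|^2\,d\mu\,d\lambda\le1+CR\delta. \tag{7}$$
Together with Lemma 1(a) for $f=1$, this proves the first half of (6).

By Lemma 1(b), $\int\Psi_0\,d\mu\ge1-C\delta$. By (3), the region outside $B_K$ contributes at most $Ce^{-K^2/8}$ to this integral. Hence $\mu(B_K)\ge\frac12$ for some $K$ depending only on $m,d,E$.

Now let $X\in\Sigma\cap W$. By Lemma 1(b) again, the second term in (7) is at most $CR\delta$. For $\lambda\le1/R$ we have $|\lambda x|\le9$, so $\Psi_{X_\lambda}\ge1/C$ on $B_K$. Completing the square shows that, for any vectors $a,b$,
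$$\int_0^{1/R}\lambda|a+\lambda b|^2\,d\lambda\ge\frac{|a|^2}{18R^2}.$$
Taking $a=T_y^\perp x$ and $b=t\,T_y^\perp y$, we obtain
$$x\cdot\Pi x\le CR^3\delta,\qquad\text{where }\Pi=\frac1{\mu(B_K)}\int_{B_K}T_y^\perp\,d\mu(y).$$

The symmetric matrix $\Pi$ does not depend on $X$. Its eigenvalues $0\le a_1\le\dots\le a_d\le1$ sum to $d-m$, so $a_{m+1}\ge1/(m+1)$. If $S_0$ is spanned by the first $m$ eigenvectors, then $|S_0^\perp x|^2\le(m+1)\,x\cdot\Pi x$. This proves the second half of (6).

### Step 2. Improvement of flatness

Put
$$\eta=R^{-3/(1-\alpha)},\qquad r_k=\eta^k,\qquad P_r=\overline B_{2Rr}\times[-r^2/4,0],\qquad h=2\varepsilon+\eta^{-2}\Lambda .$$
(If this gives $h=0$, use any $h\in(0,\delta]$ instead and let $h\to0$ at the end.) The number $\eta$ is a fixed negative power of $R$, while $\delta$ and $h$ are exponentially small in $R$. This gives all the smallness used below, including $2R\eta\le1$, $\eta^\alpha\le\frac12$ and $R\delta\le\eta^2$.

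Fix $X_0\in\Sigma'$ and a unit vector $\nu\in S^\perp$. Starting from $\ell_0(y)=\nu\cdot y$, we construct linear functions $\ell_k$ such that
$$|\ell_k(y-x_0)|\le hr_k^{1+\alpha}\ \text{ on }\Sigma\cap(X_0+P_{r_k}),\qquad|\nabla\ell_{k+1}-\nabla\ell_k|\le Chr_k^\alpha. \tag{8}$$
The first inequality holds for $k=0$ because $X_0+P_1\subset W$.

Suppose $\ell_0,\dots,\ell_k$ are constructed. Then $|\nabla\ell_k|\le1+Ch\le2$. Translate $X_0$ to the origin and magnify by $1/r_k$. We get an $r_k\Lambda$-flow with
$$|\ell_k|\le h':=hr_k^\alpha\quad\text{on }\Sigma\cap P_1 .$$
The density bound in (6) persists for centres in $P_1$, since the new kernel corresponds to the old one with the smaller cutoff radius $r_kR$.

Define
$$F(X)=\int\ell_k\,\Psi_X\,dM_{-1/4},\qquad X\in\overline B_1\times[-\tfrac18,0].$$
Here $\tau=t+\frac14\in[\frac18,\frac14]$. The first and second $X$-derivatives of the kernel are bounded by $Ce^{-|y-x|^2/8\tau}$ and vanish outside $B_R(x)$. By (3), the first and second derivatives of $F$ are bounded by $Ch'$.

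For $X\in\Sigma\cap P_\eta$, apply Lemma 1(b) with $s=-\frac14$ to the two functions $f=2\pm\ell_k/h'$. They lie between $1$ and $3$ on $\Sigma\cap P_1$, and
$$\kappa\le2\delta+2r_k\Lambda/h'\le4\eta^2 .$$
Using (6), we get
$$2\pm\frac{\ell_k(x)}{h'}\le2(1+CR\delta)\pm\frac{F(X)}{h'}+C\eta^2 .$$
This is the approximate mean value property:
$$|\ell_k(x)-F(X)|\le C\eta^2h'\qquad\text{on }\Sigma\cap P_\eta .$$
In particular $|F(0)|\le C\eta^2h'$.

Set $\ell_{k+1}(x)=\ell_k(x)-\nabla F(0)\cdot x$. By Taylor's theorem, on $\Sigma\cap P_\eta$,
$$|\ell_{k+1}(x)|\le Ch'(\eta^2+|x|^2+|t|)\le CR^2\eta^2h'=\frac CR\,\eta^{1+\alpha}h'\le\eta^{1+\alpha}h' .$$
Scaling back completes the induction.

### Step 3. The track lies on a graph

By (8), the $\ell_k$ converge to a linear function $\ell$ with $|\nabla\ell-\nabla\ell_k|\le Chr_k^\alpha$. Hence $|\ell(y-x_0)|\le CRhr_k^{1+\alpha}$ on $\Sigma\cap(X_0+P_{r_k})$. For $k=0$ this bound holds on all of $\Sigma'$.

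If $s\le t_0$ and $Y\notin X_0+P_{r_{k+1}}$, then $|Y-X_0|\ge\eta r_k/2$. It follows that
$$|\ell(y-x_0)|\le CR\eta^{-2}h\,|Y-X_0|^{1+\alpha}\qquad(Y\in\Sigma',\ s\le t_0).$$
Let $\nu$ run through an orthonormal basis of $S^\perp$. For each $X\in\Sigma'$ we obtain a linear map $A_X:\mathbb R^d\to S^\perp$ with $|A_X|\le Ch$ and
$$|(S^\perp-A_X)(y-x)|\le CR\eta^{-2}h\,|Y-X|^{1+\alpha}\qquad(Y\in\Sigma',\ s\le t). \tag{9}$$

In particular $|S^\perp(y-x)|\le\gamma|Y-X|$ for all $X,Y\in\Sigma'$, where $\gamma=CR^2\eta^{-2}h$ tends to $0$ as $R\to\infty$. So the projection $(x,t)\mapsto(Sx,t)$ is injective on $\Sigma'$, and its inverse has parabolic Lipschitz constant at most $(1-\gamma^2)^{-1/2}$. Thus $\Sigma'$ is the graph of a function $u$ on a set $D\subset S\times[-\frac14,0]$.

Apply $(\mathrm{Id}-A_X|_{S^\perp})^{-1}$ to the vector in (9). Now indexing by points of $D$, we get linear maps $L_X:S\to S^\perp$ with $|L_X|\le Ch$ and
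$$|u(Y)-u(X)-L_X(y-x)|\le C_*h\,|Y-X|^{1+\alpha}\qquad(X,Y\in D,\ s\le t). \tag{10}$$

### Step 4. The graph has no holes

We claim that $D\supset B^S_{6R+1}\times[-\frac14,0]$. Since $\varepsilon\le1$, the set $\Sigma'\cap\{|Sy|\le6R+2\}$ is compact. It therefore suffices to treat negative times.

By (4) and (6), $\Theta\le1+CR\delta$ at the good points of $\Sigma'$ with negative time. Combined with the Lipschitz bound of Step 3, this gives
$$S_\#(M_\sigma\llcorner B_{7R})\le\tfrac32\,\mathcal H^m\llcorner S\qquad\text{for a.e. }\sigma\in[-\tfrac14,0]. \tag{11}$$

Suppose $(a,s)\notin D$, where $a\in B^S_{6R+1}$ and $-\frac14\le s<0$. Put $p(\sigma)=\sigma a/s$. For small $r\in(0,1)$, the tube
$$\{(y,\sigma):|Sy-p(\sigma)|\le r,\ s\le\sigma\le0\}$$
misses $\Sigma'$ at time $s$. It contains the point $0\in\Sigma'$. Let $X=(x,t)$ be an earliest point of $\Sigma'$ in the tube, so that $t>s$.

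By Lemma 1(b) and (11), as $\sigma\uparrow t$ outside a null set,
$$1-C\delta\le\int\Psi_X\,dM_\sigma\le\frac32\int_{S\setminus B_r(p(\sigma))}\rho_{(Sx,t)}(z,\sigma)\,d\mathcal H^m(z)+o(1).$$
The term $o(1)$ accounts for the mass outside $B_{7R}$.

We have $|Sx-p(\sigma)|\le r+O(t-\sigma)$. After magnification by $(t-\sigma)^{-1/2}$ about $Sx$, the omitted ball therefore covers at least a half-space of $S$ in the limit. So the last integral has upper limit at most $\frac12$. This gives $1-C\delta\le\frac34$, a contradiction.

### Step 5. The estimate

On $B^S_{6R}\times[-\frac14,0]$ we now have $|u|\le h$ and $\nabla u(X)=L_X$. Take $X,Y$ in this set with $s\le t$. If $|X-Y|\le1$, let $Y'=(y+\xi,s)$, where $\xi\in S$ is any vector with $|\xi|=|X-Y|$. Applying (10) to the pairs $(X,Y)$, $(X,Y')$ and $(Y,Y')$ gives
$$|L_X-L_Y|\le C_*h|X-Y|^\alpha .$$
If $|X-Y|>1$, the same bound follows from $|L_X|,|L_Y|\le Ch$. Consequently (10) also holds with $X$ and $Y$ exchanged, and
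$$\|u\|_{C^{1,\alpha}}\le C_*h\le C_*(\operatorname{osc}\Sigma+\Lambda).\qquad∎$$

## 4. Proofs of Theorems A and B

In each case it remains to check the hypotheses of Theorem C after a magnification.

*Proof of Theorem A.* We use the classical monotonicity formula [Sim, §17]. If $|H|\le\delta_0$, $0<a<b$ and $B_b(x)\subset B_1$, it states that
$$e^{\delta_0a}\frac{M(B_a(x))}{a^m}+\int_{B_b(x)\setminus B_a(x)}\frac{|(y-x)^\perp|^2}{|y-x|^{m+2}}\,dM\le e^{\delta_0b}\frac{M(B_b(x))}{b^m}.$$
As shown there, it follows that the density exists everywhere and is upper semicontinuous. In particular the density at $0$ is at least $1$.

Let $\delta_0\le1$. The choice $b=1/11$ gives the mass bound in $B_{10/11}$ with $E=6\cdot11^m\omega_m$; for radii above $1/11$ that bound is trivial. So $M_t\equiv M$, with $V=0$, is a $\|H\|_\infty$-flow in $B_{10/11}$. Fix $R$ as in Theorem C.

The choice $x=0$, $b=1$ gives
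$$M(B_a)\le(1+C\delta_0)\omega_ma^m\quad(0<a\le1),\qquad\int_{B_1}|y^\perp|^2\,dM\le C\delta_0 .$$
Magnify by $11R$, and let $\mu$ be the resulting measure on $B_{10R}$. The kernel $\Psi_0$ is radially nonincreasing and has integral at most $1$ over an $m$-plane. So the first bound and the layer-cake formula give $\int\Psi_0\,d\mu\le1+C\delta_0$. The second bound and Cauchy–Schwarz give $\int|H+\frac12y^\perp|\,d\mu\le C_*\sqrt{\delta_0}$.

Thus Theorem C applies when $\delta_0$ is small. Scaling back gives the required function on $B^S_{6/11}$. Multiplying it by a fixed cutoff equal to $1$ on $B^S_{1/2}$ extends it to $B_1^S$ without changing its graph in $B_{1/2}$. ∎

*Proof of Theorem B.* An integral varifold of locally bounded first variation has $H=H^\perp$ a.e. [Bra, §5.8]. Hence $V=H+v^\perp$ is normal, and $(M_t)$ is a $\|v\|_\infty$-flow.

Fix $R$ as in Theorem C. Let $\delta_0=\theta\le1/(40R)$ and magnify by $1/\theta$. Apply Lemma 1 with $X=0$, $f=1$ and cutoff radius $1/(2\theta)$ in place of $R$. Then $\kappa\le C\theta$, and the kernel equals $\rho_0$ on $B_{10R}$.

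The integral of the kernel is at most $1+\theta$ at time $-1$, by hypothesis. It is at least $1-C\theta$ at time $-\frac12$, by part (b). Part (a) therefore gives
$$\sup_{-1\le s\le-1/2}\int_{B_{10R}}\rho_0\,dM_s\le1+C\theta,\qquad\int_{-1}^{-1/2}\!\!\int_{B_{10R}}\rho_0\Big|V+\frac{y^\perp}{2|s|}\Big|^2dM_s\,ds\le C\theta .$$
In this region $\rho_0\ge1/C_*$ and $|V-H|\le\theta^2$. So we can choose $s\in[-1,-\frac12]$ such that $M_s$ is rectifiable with mean curvature $H$ and
$$\int_{B_{10R}}\Big|H+\frac{y^\perp}{2|s|}\Big|\,dM_s\le C_*\sqrt\theta .$$

Magnify once more, by $|s|^{-1/2}\in[1,\sqrt2]$, so that time $s$ becomes $-1$. If $\theta$ is small, then (5) holds and $\Lambda\le\delta$, so Theorem C applies. In the original coordinates its conclusion holds on $B_{6Rr}\times[-r^2/4,0]$, where $r=\theta\sqrt{|s|}\in[\theta/\sqrt2,\theta]$. This set contains $Q_{\theta/8}$. ∎
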